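\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the Superradiant Instability of Doubly Spinning Black Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the massless wave equation on thin Pomeransky--Sen'kov black rings has exponentially growing
solutions. This confirms an instability predicted by Dias in 2006. The result holds whenever the thickness $\lambda$
of the ring and the dimensionless spin $\alpha\in(0,1]$ of its cross-section satisfy
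$\lambda\log(2/\alpha)\le c\alpha^4$, so it includes thin extremal rings. Each such ring has a growing mode for every
sufficiently large azimuthal number, and the growth is excited by smooth compactly supported data. The proof
compares tunnelling to the horizon with tunnelling to infinity and needs no separation of the non-Killing variables.

\medskip\noindent{\bf PACS}: 04.50.Gh, 04.70.Bw, 02.30.Jr.

\noindent{\bf Running title}: Superradiant Instability of Black Rings
\end{abstract}

\section{Introduction}

Black rings are stationary, asymptotically flat solutions of the five-dimensional vacuum Einstein equations with
horizon $S^1\times S^2$. The first ones, rotating along $S^1$, were found by R.~Emparan and H.~Reall \cite{ER}.
The rings that rotate along both factors are due to A.~Pomeransky and R.~Sen'kov \cite{PS}. Their metric is
\begin{multline}\label{metric}
g=-\frac{H(y,x)}{H(x,y)}(dt+\Omega)^2+\frac{R^2H(x,y)}{(x-y)^2}\Big(\frac{dx^2}{G(x)}-\frac{dy^2}{G(y)}\Big)\\
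+\frac{R^2}{(x-y)^2H(y,x)}\Big(A(y,x)\,d\varphi^2-2J\,d\varphi\,d\psi-A(x,y)\,d\psi^2\Big),
\end{multline}
where $G(\xi)=(1-\xi^2)h(\xi)$ and $h(\xi)=1+\lambda\xi+\nu\xi^2$. The polynomials $H$, $A$, $J$ and the one-form
$\Omega$ are listed in Appendix~\ref{app}. The parameters satisfy $R>0$, $0<\nu<1$ and
$2\sqrt\nu\le\lambda<1+\nu$, and the angles have period $2\pi$.

Let $y_h$ be the larger root of $h$. The \emph{exterior} is the region $|x|\le1$, $y_h<y\le-1$, $(x,y)\ne(-1,-1)$.
On it $g$ is a smooth Lorentzian metric, with rotation axes at $x=\pm1$ and $y=-1$. The event horizon is $y=y_h$,
and $(-1,-1)$ is spatial infinity \cite{CCG}. We put
\[
M=\lambda R/2,\qquad \alpha=2\sqrt\nu/\lambda\in(0,1].
\]
For small $\lambda$ the ring is thin, and its cross-section resembles a Kerr black hole of mass $M$ and rotation
parameter $\alpha M$. The case $\alpha=1$ is extremal. Our subject is the wave equation
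\begin{equation}\label{wave}
\Box_g\Psi=0 .
\end{equation}

On a subextremal Kerr black hole, \eqref{wave} has no growing modes, as B.~Whiting showed in 1989 \cite{W}, and its
solutions decay \cite{DRS}. A massive field behaves differently. It can remain on a bound orbit while it extracts
rotational energy from the hole. The growth rate was estimated by a WKB argument by T.~Zouros and D.~Eardley
\cite{ZE}, and the existence of growing modes was proved by Y.~Shlapentokh-Rothman \cite{SR}. G.~Moschidis \cite{Mo}
later obtained growing modes on Kerr with short-range potentials, and on non-vacuum deformations of Kerr.

V.~Cardoso, J.~Lemos and S.~Yoshida \cite{CL,CY} observed that momentum along a Kerr black string acts as a mass, so
that the string is unstable even for massless fields. In 2006, shortly before \eqref{metric} was found, \'O.~Dias
\cite{Di} computed this instability for boosted Kerr strings. He predicted that it persists for doubly spinning
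rings of large radius. The string is indeed the thin limit of \eqref{metric} \cite{ElR}; for further work on the
string see \cite{Ro} and the review \cite[Section 5.10]{BCP}.

To our knowledge, the prediction has not been proved for any ring of finite radius. The closest rigorous result on
rings is that of G.~Benomio \cite{Be}: on a class of singly spinning rings, waves cannot decay uniformly faster than
logarithmically. The Gregory--Laflamme instability \cite{Co,SW} is a different phenomenon, which concerns
perturbations of the metric.

The ring differs from the string in an essential way. On the string the effective mass confines the wave completely.
The ring is asymptotically flat and every frequency can escape, so the gain at the horizon competes with a loss to
infinity. Both are exponentially small at high frequency. Moreover, the separation of variables used in
\cite{SR,Di} is not available.

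We bound the loss from above by an Agmon estimate \cite{Ag}. We bound the gain from below by a Carleman estimate of
the type used by F.~Cardoso and G.~Vodev \cite{CV} and by K.~Datchev \cite{Da}. To produce a mode, we place an
artificial amplifier on a distant circular orbit and then switch it off. While it is on, a quasimode and the
maximum principle give a growing mode, as in the work of S.-H.~Tang and M.~Zworski \cite{TZ}. The two tunnelling
estimates keep the frequency away from the real axis while it is switched off.

There are three further Sections and an Appendix. Section~\ref{sec:red} reduces \eqref{wave} to a quadratic operator
pencil. Section~\ref{sec:freq} chooses the frequencies and describes the potential. Section~\ref{sec:modes}
constructs the growing solutions. The computations with the explicit metric are in Appendix~\ref{app}.

The main results are collected in the following theorem, where $N$ is the lapse of the slices $t=\mathrm{const}$.

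\begin{theorem}\label{main}
There are absolute constants $c,C>0$, and for each $\alpha\in(0,1]$ a number $m_0(\alpha)$, with the following
property. Suppose that
\begin{equation}\label{thin}
\lambda\log(2/\alpha)\le c\,\alpha^4 .
\end{equation}
Then the slices $t=\mathrm{const}$ are Cauchy surfaces of the exterior, and for every integer $m\ge m_0(\alpha)$:
\begin{enumerate}
\item Equation \eqref{wave} has a nonzero solution $\Psi=e^{-i\omega t+im\varphi+in\psi}u(x,y)$, $n\in\mathbb Z$,
which is smooth in the exterior and satisfies
\[
\int_{t=0}\big(N^{-1}|\Psi|^2+N|\nabla\Psi|^2\big)<\infty,\qquad
(\alpha/2)^{Cm}\le M\Im\omega\le e^{-c\alpha^2m}.
\]
\item There is a solution $\Psi$ with the same $m$ and $n$, and with smooth compactly supported Cauchy data, such
that
\[
\limsup_{t\to+\infty}\ t^{-1}\log\|\Psi(t)\|_{L^2(O)}\ge\Im\omega
\]
for every nonempty, relatively compact, open subset $O$ of the slice.
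\end{enumerate}
\end{theorem}

Thus each of these rings has infinitely many growing modes. The lower bound for the growth rate is uniform as
$R\to\infty$ with $M$, $\alpha$ and $m$ fixed. For small $\lambda$, condition \eqref{thin} holds throughout the range
\[
C\lambda^{5/2}\sqrt{\log(1/\lambda)}\le\nu\le\lambda^2/4,
\]
which omits a vanishing fraction of the admissible values of $\nu$. We make no claim about rings outside
\eqref{thin}.

\section{The Wave Equation on a Thin Ring}\label{sec:red}

\subsection{Reduction to a Rectangle}

We rescale so that $M=1$, and write
\[
a=\alpha,\qquad \eps=1/R,\qquad r=-R/y,\qquad\text{so that}\qquad \lambda=2\eps,\quad \nu=a^2\eps^2 .
\]
Put
\[
\Delta=r^2-2r+a^2,\qquad \Sigma=r^2+a^2x^2,\qquad D=(1-\eps^2r^2)\Delta .
\]
Away from the axes, the exterior corresponds to the rectangle $|x|<1$, $r_+<r<R$, where $r_+=1+\sqrt{1-a^2}$.

Let $\xi=-\omega\,dt+m\,d\varphi+n\,d\psi$ and $\kappa=\eps n$, and define
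\begin{equation}\label{U}
U=\frac{R^2H(x,y)}{(x-y)^2}\,g^{-1}(\xi,\xi)=-w\,(\omega-\Phi)^2+V .
\end{equation}
The second equality is obtained by completing the square, so $w$, $\Phi$ and $V$ are real and independent of
$\omega$. The substitution
\begin{equation}\label{ansatz}
\Psi=e^{-i\omega t+im\varphi+in\psi}(1+\eps rx)\,v(x,r)
\end{equation}
turns \eqref{wave} into
\begin{equation}\label{reduced}
-\partial_r(D\,\partial_rv)-\partial_x(G(x)\,\partial_xv)+(U+U_1)v=0,
\end{equation}
where $U_1=2\eps x+2a^2\eps^2x^2+2\eps^2r(r-1)$ is uniformly bounded; see Appendix~\ref{app}.

\subsection{Comparison with the Boosted Kerr String}

We split off the singularity of $U$ at $x=\pm1$ by writing
\begin{equation}\label{W}
U=\frac{m^2h(x)x^2}{1-x^2}+\frac WD .
\end{equation}
Then $W$ is a quadratic form in $(\omega,m,\kappa)$. The corresponding form for the boosted Kerr string is
\begin{equation}\label{W0}
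W^0=m^2(\Delta-a^2)+4amr\omega'-\omega'^2\big[(r^2+a^2)^2-a^2\Delta(1-x^2)\big]+\mu^2\Delta\Sigma,
\end{equation}
where $\omega'=\sqrt2\,\omega-\kappa$ and $\mu=\sqrt2\,\kappa-\omega$. The next lemma is proved in
Appendix~\ref{app}.

\begin{lemma}\label{compare}
There are absolute constants $r_\flat\ge6$ and $c,C>0$ such that the following holds for all sufficiently small
$\eps$, uniformly in $a\in(0,1]$.
\begin{enumerate}
\item[(i)] $W$ is smooth on $[-1,1]\times[r_+,R/2]$. There, for all real $\omega,m,\kappa$,
\[
|W-W^0|+r\,|\partial_r(W-W^0)|\le C\eps r^3\,(r^2\omega^2+r^2\kappa^2+m^2).
\]
\item[(ii)] For $r\ge r_\flat$ the functions $w$ and $\Phi$ are smooth up to the axes, and
\[
w\ge\frac{c\,r^2}{(1+\eps rx)^2},\qquad |\Phi|\le C\Big(\frac{|m|}{r^3}+\frac{|\kappa|}r\Big).
\]
\end{enumerate}
\end{lemma}

Part (i) bounds each coefficient of the form $W-W^0$. We have $Dw=-\frac12\partial_\omega^2W$, and
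\[
-\tfrac12\partial_\omega^2W^0=2(r^2+a^2)^2-\Delta\,(r^2+2a^2-a^2x^2)\ge r^4 .
\]
Hence $Dw$ is comparable to $r^4$ wherever $\eps r$ is small. With (ii), this gives $w\ge c$ and
$|\Phi|\le C(|m|+|\kappa|)$ in the whole exterior.

Since $w>0$, the slices $t=\mathrm{const}$ are spacelike, and so $V\ge0$. Along a causal curve,
\[
dt^2\ge w\,\big(dx^2/G(x)+dr^2/D\big).
\]
This gives $|dt|\ge c|dr|/D$ near the horizon. Near infinity it bounds $|dt|$ below by a positive multiple of
$(x-y)^{-3/2}|d(x-y)|$. Neither end is reached in finite time, so the slices are Cauchy surfaces.

\subsection{The Operator Pencil}

Fix integers $m,n\ne0$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of
$L^2(w\,dx\,dr)$. Let $\cA$ be the Friedrichs extension of the semibounded operator
\[
w^{-1}\big(-\partial_rD\partial_r-\partial_xG\partial_x+V+U_1\big),
\]
defined first on test functions in the open rectangle. Equation \eqref{reduced} reads
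$(\cA-(\omega-\Phi)^2)v=0$.

A smooth compactly supported function on the slice with angular dependence $e^{im\varphi+in\psi}$ vanishes on the
axes. It can therefore be cut off near the axes with an arbitrarily small error in $H^1$, and it defines, through
\eqref{ansatz}, an element of the domain $\mathcal D(\cA)$. Testing against these functions, we see that a solution
$v\in\mathcal D(\cA)$ of \eqref{reduced} gives a weak solution of
\[
N^{-1}\operatorname{div}(N\nabla\Psi)+N^{-2}(\omega-\Phi)^2\Psi=0
\]
on the whole slice. This equation is elliptic, so $\Psi$ is smooth. The integral in Theorem~\ref{main} is a constant
multiple of $\|v\|^2+(\cA v,v)$, and hence finite.

We shall use two identities. Let $P=\cA-(\sigma+i\Gamma-\Phi)^2$, where $\sigma\in\mathbb R$ and $\Gamma(r)$ is real
and bounded. Let $\theta(r)$ be real, Lipschitz, and constant near $r_+$ and near $R$. For $v\in\mathcal D(\cA)$,
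\begin{align}
\Im(Pv,v)&=2\iint\Gamma\,(\Phi-\sigma)\,w|v|^2,\label{Im}\\
\Re(Pv,\theta^2v)&=\iint D|\partial_r(\theta v)|^2+G\theta^2|v_x|^2
+\big[(U+U_1+w\Gamma^2)\theta^2-D\theta'^2\big]|v|^2 .\label{Re}
\end{align}
Here $U$ is evaluated at $\omega=\sigma$, and all double integrals are with respect to $dx\,dr$.

\section{Choice of the Frequencies}\label{sec:freq}

\subsection{A Distant Circular Orbit}

Put $r_0=B/a^2$, where $B$ is a large absolute constant. If $\omega'=m\hat\omega$ and $\mu=m\hat\mu$, then
\eqref{W0} becomes
\[
W^0/m^2=F(r)+\beta a^2x^2\Delta,\qquad \beta=\hat\mu^2-\hat\omega^2,
\]
where
\[
F=\beta r^4-2\hat\mu^2r^3+(1+a^2\beta)r^2-2(1-a\hat\omega)^2r .
\]
We choose $\hat\omega,\hat\mu>0$ so that
\begin{equation}\label{F}
F=\beta\,r\,(r-r_1)(r-r_0)^2 .
\end{equation}
Comparing coefficients, this means
\[
\beta=\frac1{r_0^2+2r_0r_1-a^2},\qquad \hat\omega^2=\beta\Big(r_0+\frac{r_1}2-1\Big),\qquad
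r_1=\frac{2(1-a\hat\omega)^2}{\beta r_0^2}.
\]
For $r_1\in[1,2]$ the first two equations give $\beta r_0^2=1+O(1/r_0)$ and
$\hat\omega,\hat\mu=r_0^{-1/2}(1+O(1/r_0))$. The right side of the third is then $2-4a^2B^{-1/2}+O(a^2/B)$.
For large $B$ the intermediate value theorem gives a solution. Since $a^2/2\le2-r_+\le a^2$, it satisfies
\begin{equation}\label{r1}
a^2B^{-1/2}\le2-r_1\le a^2/4,\qquad a^2/4\le r_1-r_+\le a^2 .
\end{equation}

We need two more properties of large $B$. Suppose that $m>0$ and that $\omega'$ and $\mu$ lie in
$[\frac12mr_0^{-1/2},2mr_0^{-1/2}]$. Then
\begin{equation}\label{signs}
\partial_\omega W^0\ge2am\quad(r\le6),\qquad\qquad |\Phi|\le\omega/2\quad(r\ge r_0/2).
\end{equation}
Indeed, $\partial_\omega W^0=4\sqrt2\,amr+O(amB^{-1/2})$ for $r\le6$, and the second inequality follows from
Lemma~\ref{compare}(ii).

We now fix $B$. From here on, $c$ and $C$ denote positive absolute constants, which may depend on $B$. In particular,
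$a$ is comparable to $r_0^{-1/2}$.

By \eqref{r1}, $2r_+-r_1\ge c$. The formula
$F'=\beta(r_0-r)\big[(r_0-r)(2r-r_1)+2r(r_1-r)\big]$ then gives
\begin{equation}\label{Fprime}
F'\ge c\quad\text{on }[r_+,6].
\end{equation}

\subsection{The Carleman Weight}

\begin{lemma}\label{weight}
Let $\rho_0=1/(\Delta+a^2)$. There is a smooth function $p\ge0$ on $[r_+,2r_0]$, depending only on $a$ and vanishing
near $r_+$, such that $Z=\rho_0(F-p^2)$ satisfies
\[
|Z|\le C,\qquad Z'\ge c\,r^4\rho_0^2/r_0 .
\]
Moreover, $\int_{r_+}^{2r_0}p\,\Delta^{-1}dr\le C\log r_0$.
\end{lemma}

\begin{proof}
Write $k=r^4\rho_0^2/r_0$ and $r_2=(r_++r_1)/2$. On $[r_+,r_1]$ we have $0\le\Delta\le a^2$ and $-Ca^2\le F\le0$.
Thus $\rho_0F$ is bounded there, and
\[
(\rho_0F)'\ge\rho_0F'\ge c\,a^{-2}\ge c\,k .
\]
By \eqref{F} and \eqref{r1}, $(\rho_0F)(r_2)\le-c$.

Since $r_2\ge5/4$, for $r\ge r_2$ we have $\Delta'\ge1/2$ and $\Delta\ge c\,r(r-r_+)\ge c\,a^2$. It follows that
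$\int_{r_2}^6\rho_0^2\,dr\le2a^{-2}$, and hence $\int_{r_2}^{2r_0}k\,dr\le C$.

Let $c'$ be a small absolute constant. Take $p=0$ on $[r_+,r_2]$. On a short interval to the right of $r_2$, let $p$
become positive while staying so small in $C^1$ that $Z'>c'k$. Then continue $Z$ smoothly with $Z'\ge c'k$, and with
equality after a second, sufficiently short, interval. For small $c'$ the bounds above give
\[
Z<\rho_0F\ \text{ on }(r_2,r_1],\qquad Z<0\le\rho_0F\ \text{ on }[r_1,2r_0].
\]
So $p=(F-Z/\rho_0)^{1/2}$ is smooth, and $Z$ is bounded.

On $[r_2,2r_0]$ we have $F\le r(r-r_+)\le C\Delta$ and $1/\rho_0\le C\Delta$. Therefore
$p/\Delta\le C(r(r-r_+))^{-1/2}$, which gives the last assertion.
\end{proof}

\subsection{The Potential of the Ring}

For a positive integer $m$ put
\[
\sigma_c=m(\sqrt2\,\hat\omega+\hat\mu),\qquad n=\big\lceil m(\hat\omega+\sqrt2\,\hat\mu)/\eps\big\rceil,\qquad
I=\big\{\sigma:|\sigma-\sigma_c|\le\delta mr_0^{-3/2}\big\}.
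\]
For $\ell\ge5$ we define the well and the barrier by
\[
\mathcal J=[r_0/2,\,3r_0/2],\qquad \mathcal B=[3,\,7r_0/8]\cup[9r_0/8,\,\ell r_0].
\]

\begin{proposition}\label{pot}
There are absolute constants $\delta,c_1\in(0,1)$ such that the following holds whenever $\ell\ge5$ and
\begin{equation}\label{small}
\eps r_0^2\ell\le\delta^2 .
\end{equation}
For $\omega=\sigma\in I$ and all $x$:
\begin{enumerate}
\item[(a)] $\Phi-\sigma\ge cam$ for $r\le6$, and $\sigma-\Phi\ge cam$ for $r\ge r_0/2$.
\item[(b)] $U\ge5c_1^2m^2D/r_0^2$ for $r\in\mathcal B$.
\item[(c)] $\partial_rW\ge cm^2$ for $r\le6$. For $r\le2r_0$ we have $D'\ge0$ and, with $\rho=1/(D+a^2)$,
\[
\partial_r\big[\rho\,(W-m^2p^2)\big]\ge cm^2/r_0 .
\]
\item[(d)] At $\sigma=\sigma_c-\frac12\delta mr_0^{-3/2}$ we have $U\ge c\delta m^2$ for $r\in\mathcal J$.
At $\sigma=\sigma_c+\frac12\delta mr_0^{-3/2}$ we have $U\le-c\delta m^2$ in a neighbourhood of $(x,r)=(0,r_0)$ that
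is independent of $\eps$ and $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $W/m^2=F+\beta a^2x^2\Delta+E$. For $r\le\ell r_0$, the contribution of $W-W^0$ to $|E|+r|E_r|$ is at most
\[
C\eps r^3(1+r^2/r_0)\le C\delta^2r^4/r_0^2,
\]
by Lemma~\ref{compare}(i) and \eqref{small}. The derivatives of $W^0$ and $r\partial_rW^0$ in $\omega$ and $\kappa$
are $O(mr^4r_0^{-1/2})$. Rounding $n$ changes $\kappa$ by at most $\eps$. Hence
\begin{equation}\label{E}
|E|+r|E_r|\le C\delta\,r^4/r_0^2\qquad(r\le\ell r_0),
\end{equation}
and for $\sigma=\sigma_c$ the same bound holds with $\delta^2$ in place of $\delta$. Below, $\delta$ is small.

(a) This follows from \eqref{signs}, since $\partial_\omega W=2Dw(\Phi-\sigma)$ and
$\partial_\omega(W-W^0)=O(\eps m)$ for $r\le6$.

(b) On $\mathcal B$, \eqref{F} gives $F\ge cr^4/r_0^2$. Now use \eqref{E}, $U\ge W/D$ and $D\le r^2$.

(c) The first claim follows from \eqref{Fprime} and \eqref{E}. By convexity $\Delta\le r\Delta'$, so
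$D'\ge(1-3\eps^2r^2)\Delta'\ge0$. Next,
\[
\rho\,(W/m^2-p^2)=(\rho/\rho_0)Z+\beta a^2x^2\rho\Delta+\rho E .
\]
The middle term is nondecreasing in $r$. Since $r^2\rho\ge c$ and $r\le2r_0$, \eqref{E} gives
$|\partial_r(\rho E)|\le C\delta r^4\rho^2/r_0$. Finally, $\rho_0/\rho=1-\eps^2r^2\Delta\rho_0$ is close to $1$, and
its derivative is
\[
O(\eps^2r^3\rho_0)=O(\delta r^4\rho_0^2/r_0).
\]
Both errors are absorbed by the lower bound for $Z'$ in Lemma~\ref{weight}.

(d) At $\sigma=\sigma_c$ we have $U\ge-C\delta^2m^2$ on $\mathcal J$. As $F(r_0)=0$, we also have
$U\le C\delta^2m^2$ in a fixed neighbourhood of $(0,r_0)$. On $\mathcal J$,
\[
\partial_\sigma U=-2w(\sigma-\Phi)\le-cmr_0^{3/2}.
\]
So each of the two shifts of $\sigma$ changes $U$ by at least $c\delta m^2$, in the required direction.
\end{proof}

Put $s(r)=\int_{r_+}^rp\,D^{-1}dr$. By Lemma~\ref{weight} there is an absolute constant $C_1$ with
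$0\le2s\le C_1\log r_0$ on $[r_+,2r_0]$. We now fix
\begin{equation}\label{ell}
\ell=5+4c_1^{-1}(C_1+2)\log r_0,\qquad \gamma_0=r_0^{-(C_1+1)m}.
\end{equation}
Since $r_0=B/a^2$ and $\lambda=2\eps$, condition \eqref{thin} with a small enough $c$ implies \eqref{small}.

\section{Construction of the Growing Solutions}\label{sec:modes}

In this Section, $X\lesssim Y$ means that $X$ is at most $Y$ times a constant depending only on $a$. The integer $m$
is large, also in terms of $a$ only.

Let $\chi(r)$ be the indicator function of $\mathcal J$. For
\[
\omega=\sigma+i\gamma,\qquad \sigma\in I,\qquad 0<\gamma\le3,\qquad 0\le\tau\le2,
\]
we consider the operator
\[
P=P_\tau(\omega)=\cA-(\omega-i\tau\chi-\Phi)^2 .
\]
The parameter $\tau$ is the strength of the amplifier, and the wave equation corresponds to $\tau=0$. The identities
\eqref{Im} and \eqref{Re} hold with $\Gamma=\gamma-\tau\chi$.

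For a set $S$ of radii, $\|v\|_S$ is the norm over $\{r\in S\}$, and $\|v\|_{1,S}=\|v\|_S+\|v_r\|_S$. Put
\[
K_0=[3r_0/4,\,5r_0/4],\qquad K=[4,\,3r_0/4]\cup[5r_0/4,\,\ell r_0/2+1],\qquad \zeta_m=m\,e^{-c_1m/r_0}.
\]
Choose smooth cutoff functions of $r$, depending only on $a$, as follows:
\begin{itemize}
\item $\theta_H=1$ for $r\le4$, and $\theta_H=0$ for $r\ge5$;
\item $\theta_0=1$ on $K_0$, and $\theta_0$ is supported in the interior of $\mathcal J$;
\item $\theta_\infty=0$ for $r\le\ell r_0/2$, and $\theta_\infty=1$ for $r\ge\ell r_0/2+1$.
\end{itemize}
Their derivatives are supported in $K$, so $\|[\cA,\theta]v\|\lesssim\|v\|_{1,K}$ for each of them.

\subsection{Estimates in the Barrier and at the Two Ends}

\begin{lemma}\label{agmon}
Let $S$ be a finite union of intervals whose $d$-neighbourhood lies in $\mathcal B$, where $d\ge1$. Then
\[
\|v\|_{1,S}\lesssim\|Pv\|+m\,e^{-c_1md/r_0}\|v\|_{\mathcal B},\qquad v\in\mathcal D(\cA).
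\]
In particular, $\|v\|_{1,K}\lesssim\|Pv\|+\zeta_m\|v\|_{\mathcal B}$.
\end{lemma}

\begin{proof}
Let $b=c_1m/r_0$ and $\theta=(e^{-b\operatorname{dist}(r,S)}-e^{-bd})_+$. This function is supported in $\mathcal B$,
and $\theta'^2\le2b^2(\theta^2+e^{-2bd})$. By Proposition~\ref{pot}(b), $U+U_1\ge4b^2D$ on $\mathcal B$. So
\eqref{Re} gives
\[
\iint D\big(|\partial_r(\theta v)|^2+2b^2|\theta v|^2\big)\le\|Pv\|\,\|\theta v\|
+2b^2e^{-2bd}\iint_{r\in\mathcal B}D|v|^2 .
\]
On $S$ the function $\theta$ is a constant larger than $1/2$, and the lemma follows.
\end{proof}

On the supports of $\theta_H$ and $\theta_\infty$ we have $\chi=0$, and $\Phi-\sigma$ has a fixed sign on each.
By \eqref{Im} and Proposition~\ref{pot}(a),
\begin{equation}\label{ends}
\gamma\|\theta v\|^2\lesssim|(P\theta v,\theta v)|,\qquad \theta=\theta_H\ \text{or}\ \theta_\infty .
\end{equation}

\begin{lemma}\label{fred}
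For $\sigma\in I$ and every $\gamma>0$, the operator $P$ on $\mathcal D(\cA)$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
In this proof the constants may depend on all parameters. By \eqref{Re}, $\|v\|_{1,K}$ is bounded by a multiple of
$\|Pv\|+\|v\|_{[3,\ell r_0]}$. By \eqref{ends}, the same bound holds for $\|v\|$, and hence for the graph norm.
Restriction from $\mathcal D(\cA)$ to $L^2(\{3\le r\le\ell r_0\})$ is compact, by Rellich's theorem on
$S^2\times[3,\ell r_0]$. So $P$ has closed range and finite-dimensional kernel. Since $\cA$ is real,
$P^*v=\overline{P\bar v}$, and the index is zero.
\end{proof}

\subsection{Estimates from the Horizon}

The next lemma says that a solution which is large in the well must penetrate to the horizon. The exponent in
\eqref{C2} does not depend on $\ell$. This is what allows the outer barrier to dominate.

\begin{lemma}\label{carl}
If $v\in\mathcal D(\cA)$ and $Pv=0$, then
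\begin{align}
\|v\|_{[3,4]}^2&\lesssim\|v\|_{1,K}^2+\gamma\,\|v\|_{(r_+,5]}^2,\label{C1}\\
\|v\|_{K_0}^2&\lesssim\|v\|_{1,K}^2+(\gamma+\tau)\,r_0^{C_1m}\|v\|^2 .\label{C2}
\end{align}
\end{lemma}

\begin{proof}
Write $\partial=D\partial_r$. Let $\Lambda\ge0$ be the Friedrichs extension in $L^2(-1,1)$ of
\[
-\partial_xG\partial_x+\frac{m^2h(x)x^2}{1-x^2}.
\]
It has discrete spectrum and does not depend on $r$.

Let $z\in\mathcal D(\cA)$ vanish for $r\ge3r_0/2$, and put $f=e^{-ms}P_0(\sigma)e^{ms}z$. Since $\partial s=p$,
\[
-\partial^2z-2mp\,\partial z+Qz=Dwf,\qquad Q=D\Lambda+W-m^2p^2+DU_1-mDp',
\]
with $W$ evaluated at $\omega=\sigma$. Multiply by $-2\rho\,\bar z_r$, take the real part and integrate by parts:
\begin{equation}\label{comm}
\iint\Big(-\rho'|\partial z|^2+4mp\rho D|z_r|^2+\bar z\,\big[\partial_r(\rho Q)\big]z\Big)
=-2\Re\iint\rho\,wf\,\partial\bar z .
\end{equation}
Because $D'\ge0$, the function $\rho$ is nonincreasing and $\rho D$ is nondecreasing. So the first two terms and the
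term containing $\Lambda$ are nonnegative. The terms $DU_1-mDp'$ contribute $O(m)$ to $\partial_r(\rho Q)$.
Proposition~\ref{pot}(c) now yields
\begin{equation}\label{carleman}
m^2\iint|z|^2\lesssim\iint w\,|f|\,|\partial z| .
\end{equation}

The integration by parts is justified by density, since both sides of \eqref{carleman} are continuous in the graph
norm. First cut off $z$ near the horizon, by functions that vary more and more slowly in the variable $\int dr/D$,
which tends to $-\infty$ there. On a compact interval of $r$, the operator $w\cA$ differs from
$-\partial_rD\partial_r+\Lambda$ by a bounded function. We may therefore project onto finitely many eigenfunctions
of $\Lambda$ and smooth the coefficients in $r$. For such $z$, \eqref{comm} is elementary.

Now put $r_3=5r_0/4$. Take a cutoff $\theta$ equal to $1$ for $r\le r_3$ and to $0$ for $r\ge r_3+1$, and let
$z=e^{-ms}\theta v$. Since $Pv=0$,
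\[
|f|\lesssim e^{-ms}\big|[\cA,\theta]v\big|+m|\Gamma|\,|z| .
\]
Apply \eqref{Re} with the weight $e^{-ms}\theta$. On its support the negative part of $U+U_1$ is $\lesssim m^2w$.
This gives
\[
\|\partial z\|\lesssim m\,\|v\|_{(r_+,r_3+1]} .
\]
The commutator is supported in $[r_3,r_3+1]\subset K$, where $|\partial z|\lesssim e^{-ms}(m|v|+|v_r|)$. Since $s$ is
nonnegative and nondecreasing, \eqref{carleman} implies
\[
e^{-2ms(r_3)}\|v\|_{[3,r_3]}^2\lesssim e^{-2ms(r_3)}\|v\|_{1,K}^2
+\Big(\sup_{r\le r_3+1}|\Gamma|\Big)\|v\|_{(r_+,r_3+1]}^2 .
\]
This proves \eqref{C2}.

For \eqref{C1}, repeat the argument with $r_3=4$, with $\rho$ replaced by $1$, and with $p$ and $s$ replaced by $0$.
The required positivity is then $\partial_rW\ge cm^2$, and $\Gamma=\gamma$ on the support of $\theta$.
\end{proof}

\subsection{Estimates in the Well}

\begin{lemma}\label{well}
There are points $\sigma_-<\sigma_0<\sigma_+$ in the interior of $I$ with the following properties.
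\begin{enumerate}
\item[(i)] Some nonzero $v_0\in\mathcal D(\cA)$, supported in $\mathcal J$, satisfies
$\|P_0(\sigma_0)v_0\|\lesssim\zeta_m\|v_0\|$.
\item[(ii)] If $\sigma=\sigma_\pm$ or $|\gamma-\tau|\ge1$, then $\|\theta_0v\|\lesssim m^3\|P\theta_0v\|$ for all
$v\in\mathcal D(\cA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_1(\sigma)\le e_2(\sigma)\le\dots$ be the eigenvalues of $P_0(\sigma)$ on $\{r\in\mathcal J\}$, with Dirichlet
conditions at the ends of $\mathcal J$. By Proposition~\ref{pot}(a) and the min-max principle, each $e_j$ is
continuous and decreases at a rate $\gtrsim m$.

By Proposition~\ref{pot}(d), $e_1>0$ at $\sigma_c-\frac12\delta mr_0^{-3/2}$. A fixed test function supported near
$(0,r_0)$ shows that $e_1<0$ at $\sigma_c+\frac12\delta mr_0^{-3/2}$. So $e_1(\sigma_0)=0$ at an intermediate point
$\sigma_0$. Let $u_0$ be a corresponding eigenfunction. The identity \eqref{Re}, and with it the proof of
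Lemma~\ref{agmon}, also applies to the Dirichlet problem. Thus
\[
\|u_0\|_{1,K\cap\mathcal J}\lesssim\zeta_m\|u_0\|,
\]
and $v_0=\theta_0u_0$ satisfies (i).

On $\mathcal J$ the negative part of the potential is $\lesssim m^2$. Comparison with the Laplacian on
$S^2\times\mathcal J$, restricted to axisymmetric functions, shows that only $O(m^2)$ of the functions $e_j$ take a
value below $1$ on $I$. Each of them satisfies $|e_j|\le m^{-2}$ on a set of length $O(m^{-3})$. These sets have
total length less than $1$. We can therefore choose
\[
\sigma_-\in[\sigma_0-2,\sigma_0-1],\qquad \sigma_+\in[\sigma_0+1,\sigma_0+2]
\]
with $|e_j(\sigma_\pm)|\ge m^{-2}$ for all $j$.

By \eqref{Im},
\begin{equation}\label{wellIm}
m\,|\gamma-\tau|\,\|\theta_0v\|\lesssim\|P\theta_0v\| .
\end{equation}
This proves (ii) when $|\gamma-\tau|\ge m^{-4}$. In the remaining case $\sigma=\sigma_\pm$, and on $\mathcal J$ the
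operator $P$ differs from $P_0(\sigma_\pm)$ by $O(m^{-3})$. Then (ii) follows from the spectral gap.
\end{proof}

\subsection{Removal of the Amplifier}

Consider the rectangle
\[
\mathcal R=\{\sigma+i\gamma:\ \sigma_-\le\sigma\le\sigma_+,\ \gamma_0\le\gamma\le3\}.
\]

\begin{lemma}\label{conc}
Let $\omega\in\mathcal R$, $0\le\tau\le2$ and $P_\tau(\omega)v=0$, with $v\ne0$. Put $Y=\|v\|_{[3,R)}$. Then
\[
0<Y\le2\|v\|_{K_0},\qquad \|v\|_{1,K}\lesssim\zeta_mY .
\]
\end{lemma}

\begin{proof}
The last inequality is Lemma~\ref{agmon}. Apply that lemma also to $S=[\ell r_0/2,\,\ell r_0/2+1]$ with
$d=\ell r_0/4$. Together with \eqref{ends} and \eqref{ell}, this gives
\[
\|\theta_\infty v\|\lesssim\gamma_0^{-1}\,m\,e^{-c_1\ell m/4}\,Y\le m\,r_0^{-m}Y\le\zeta_mY .
\]
For $\theta_H$, \eqref{ends} gives
\[
\gamma\|\theta_Hv\|^2\lesssim|([\cA,\theta_H]v,\theta_Hv)|\lesssim\|v\|_{1,K}^2 .
\]
Hence $\gamma\|v\|_{(r_+,5]}^2\lesssim\zeta_m^2Y^2$, and in particular $Y\ne0$. By \eqref{C1},
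$\|v\|_{[3,4]}\lesssim\zeta_mY$. So the part of $Y$ outside $K_0$ is $\lesssim\zeta_mY$.
\end{proof}

\begin{lemma}\label{bdry}
The operator $P_\tau(\omega)$ is invertible for all $\omega\in\partial\mathcal R$ and $0\le\tau\le2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{fred}, it is enough to exclude a nonzero $v$ with $Pv=0$. On the vertical sides and on the top side,
Lemmas~\ref{well}(ii) and \ref{conc} give
\[
Y\le2\|\theta_0v\|\lesssim m^3\|[\cA,\theta_0]v\|\lesssim m^3\zeta_mY,
\]
which is impossible for large $m$.

On the bottom side $\gamma=\gamma_0$, and \eqref{Im} reads
\[
\gamma\iint_{r\le6}(\Phi-\sigma)w|v|^2+\tau\iint_{r\in\mathcal J}(\sigma-\Phi)w|v|^2
=\gamma\iint_{r>6}(\sigma-\Phi)w|v|^2 .
\]
The right side is $\lesssim\gamma mY^2$. By Proposition~\ref{pot}(a), the left side is
$\gtrsim m\gamma\|v\|_{(r_+,6]}^2+m\tau\|v\|_{K_0}^2$. Therefore $\|v\|\lesssim Y$ and $\tau\lesssim\gamma_0$.
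Now \eqref{C2} and Lemma~\ref{conc} give
\[
Y^2\lesssim\big(\zeta_m^2+\gamma_0\,r_0^{C_1m}\big)Y^2=\big(\zeta_m^2+r_0^{-m}\big)Y^2,
\]
which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 1]
Let $\mathcal T$ be the set of $\tau\in[0,2]$ for which $P_\tau(\omega)$ is invertible at every
$\omega\in\mathcal R$. The operator $P_\tau(\omega)-\cA$ is bounded and depends polynomially on $(\omega,\tau)$, so
$\mathcal T$ is open in $[0,2]$.

By Lemma~\ref{bdry} and compactness, $\|P_\tau(\omega)^{-1}\|$ is bounded on $\partial\mathcal R\times[0,2]$. For
$\tau\in\mathcal T$, the maximum principle extends this bound to all of $\mathcal R$. Hence $\mathcal T$ is also
closed.

Suppose that $2\in\mathcal T$. On the boundary of $\mathcal R\cap\{\gamma\ge1\}$, both \eqref{ends} and
Lemma~\ref{well}(ii) apply with $\tau=2$. Together with Lemma~\ref{agmon} they give
\[
\|v\|\lesssim m^3\big(\|Pv\|+\|v\|_{1,K}\big)\lesssim m^3\|Pv\|+m^3\zeta_m\|v\| .
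\]
So $\|P_2(\omega)^{-1}\|\lesssim m^3$ on that boundary, and by the maximum principle also at $\omega=\sigma_0+2i$.
But $P_2(\sigma_0+2i)v_0=P_0(\sigma_0)v_0$, because $\chi=1$ on the support of $v_0$. Lemma~\ref{well}(i) then gives
$1\lesssim m^3\zeta_m$, a contradiction.

Thus $\mathcal T$ is empty, and in particular $0\notin\mathcal T$. By Lemmas~\ref{fred} and \ref{bdry},
$P_0(\omega)$ has a nonzero kernel at some interior point $\omega$ of $\mathcal R$. As explained in
Section~\ref{sec:red}, this gives a smooth solution \eqref{ansatz} of \eqref{wave} with finite integral. Its growth
rate satisfies $\Im\omega\ge\gamma_0\ge(a/2)^{Cm}$. Finally, \eqref{wellIm} and Lemma~\ref{conc} give
$\Im\omega\lesssim\zeta_m$, which implies the upper bound for large $m$.
\end{proof}

\subsection{Growth from Compactly Supported Data}

\begin{proof}[Proof of Theorem~\ref{main}, part 2]
Let $\omega_*$ be the frequency just found. By Lemmas~\ref{fred} and \ref{bdry} and the analytic Fredholm theorem,
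$P_0(\omega)^{-1}$ is meromorphic in the half-strip $\Re\omega\in\operatorname{int}I$, $\Im\omega>0$. It has a pole at
$\omega_*$. The leading Laurent coefficient $L$ is a nonzero bounded operator with range in $\ker P_0(\omega_*)$.

Choose a test function $f$ in the open rectangle with $Lf\ne0$. The function $Lf$ solves \eqref{reduced}, which is
elliptic with analytic coefficients there. So $Lf$ vanishes on no open set.

Let $\Psi=e^{im\varphi+in\psi}(1+\eps rx)v(t,x,r)$ be the solution of \eqref{wave} with $v(0)=0$ and $v_t(0)=f$. It is
smooth and has compact support on each slice. Thus $v(t)\in\mathcal D(\cA)$, and
\[
v_{tt}+2i\Phi v_t+(\cA-\Phi^2)v=0 .
\]
Since $\Phi$ is bounded, the energy estimate shows that $v$ and $v_t$ grow at most exponentially. For large
$\Im\omega$ we obtain
\[
P_0(\omega)\int_0^\infty e^{i\omega t}v(t)\,dt=f .
\]

Suppose that $\|\Psi(t)\|_{L^2(O)}=O(e^{\gamma't})$ for some $\gamma'\in(0,\Im\omega_*)$. Since $|\Psi|$ is
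independent of the angles, the same bound holds for $v(t)$ on a small open subset of the rectangle. On that subset
the integral above is holomorphic for $\Im\omega>\gamma'$. So the restriction of $P_0(\omega)^{-1}f$ to it has no pole
at $\omega_*$, and $Lf$ vanishes there. This is a contradiction.
\end{proof}

\begin{remark}
On the horizon $\Phi=m\Omega^H_\varphi+n\Omega^H_\psi$, where $\Omega^H_\varphi$ and $\Omega^H_\psi$ are its angular
velocities. By Proposition~\ref{pot}(a), the modes satisfy the superradiance condition
$0<\Re\omega<m\Omega^H_\varphi+n\Omega^H_\psi$.
\end{remark}

\begin{remark}
The power $\alpha^4$ in \eqref{thin} has a heuristic explanation. Superradiant bound orbits lie at a distance
$r_0\sim M/\alpha^2$ or more from the ring. The attraction $M/r_0^2$ must exceed the centrifugal acceleration
$\sim1/R$ of the motion along the ring, which requires $\lambda$ to be at most of order $\alpha^4$. We have not
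proved stability when this fails.
\end{remark}

\appendix
\section{Computations with the Pomeransky--Sen'kov Metric}\label{app}

The functions in \eqref{metric} are as follows \cite{PS}; the scale $k$ used there is given by
$R=\sqrt2\,k/(1-\nu)$.
\begin{align*}
H(x,y)&=1+\lambda^2-\nu^2+2\lambda\nu(1-x^2)y+2\lambda x(1-\nu^2y^2)+\nu x^2y^2(1-\lambda^2-\nu^2),\\
A(x,y)&=G(x)(1-y^2)\big[((1-\nu)^2-\lambda^2)(1+\nu)+\lambda y(1-\lambda^2+2\nu-3\nu^2)\big]\\
&\quad+G(y)\big[2\lambda^2+\lambda x((1-\nu)^2+\lambda^2)+x^2((1-\nu)^2-\lambda^2)(1+\nu)\\
&\qquad\qquad+\lambda x^3(1-\lambda^2-3\nu^2+2\nu^3)+\nu x^4(1-\nu)(1-\lambda^2-\nu^2)\big],\\
J&=\lambda\sqrt\nu\,(x-y)(1-x^2)(1-y^2)J_1,\\
J_1&=1+\lambda^2-\nu^2+2\lambda\nu(x+y)-\nu xy(1-\lambda^2-\nu^2),\\
\Omega&=-\frac{\sqrt2\,R\lambda(1-\nu)\sqrt{(1+\nu)^2-\lambda^2}}{H(y,x)}\Big[\sqrt\nu\,y(1-x^2)\,d\varphi\\
&\qquad+\frac{1+y}{1-\lambda+\nu}\big(1+\lambda-\nu+\nu x^2y(1-\lambda-\nu)+2\nu x(1-y)\big)d\psi\Big].
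\end{align*}
Write $H=H(x,y)$ and $\tilde H=H(y,x)$. We use two known algebraic facts. The first is the identity \cite{Du}
\begin{equation}\label{ident}
A(x,y)A(y,x)+J^2=(1-\nu)^2G(x)G(y)H\tilde H .
\end{equation}
The second is that the components of $g$ in the directions $t,\varphi,\psi$ become polynomials in $x,y$ after
multiplication by $(x-y)^2H$ \cite[Section 3.2]{CCG}.

\subsection*{Derivation of \eqref{reduced}}

By \eqref{ident}, the $(t,\varphi,\psi)$ block of $g$ has determinant $(1-\nu)^2R^4G(x)G(y)/(x-y)^4$. Hence
$\sqrt{-\det g}=(1-\nu)R^4H/(x-y)^4$. For $\Psi=e^{-i\omega t+im\varphi+in\psi}u$, equation \eqref{wave} becomes
\[
(x-y)^2\Big[\partial_x\frac{G(x)u_x}{(x-y)^2}-\partial_y\frac{G(y)u_y}{(x-y)^2}\Big]=Uu .
\]
With $u=(x-y)\tilde v$ this is
\[
\partial_x(G(x)\tilde v_x)-\partial_y(G(y)\tilde v_y)=\big[U+(x-y)(\lambda+2\nu(x+y))\big]\tilde v .
\]
In the variable $r$ we have $-\partial_yG(y)\partial_y=r^2\partial_r\,Dr^{-2}\,\partial_r$. Setting
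$\tilde v=\eps rv$ gives \eqref{ansatz} and \eqref{reduced}, with
\[
U_1=(x-y)(\lambda+2\nu(x+y))-r\,(D/r^2)'=2\eps x+2a^2\eps^2x^2+2\eps^2r(r-1).
\]

\subsection*{Proof of Lemma~\ref{compare}}

Put $\tilde m=m+\omega\Omega_\varphi$ and $\tilde n=n+\omega\Omega_\psi$, where $\Omega_\varphi,\Omega_\psi$ are the
components of $\Omega$. Inverting \eqref{metric} with the help of \eqref{ident}, we find
\begin{equation}\label{Uexact}
U=-\frac{R^2H^2\omega^2}{(x-y)^2\tilde H}
+\frac{A(x,y)\tilde m^2-2J\tilde m\tilde n-A(y,x)\tilde n^2}{(1-\nu)^2G(x)G(y)} .
\end{equation}

\emph{Large $r$.} Use the variables $q=1/r$ and $\eta=\eps r\in(0,1]$, so that
\[
y=-1/\eta,\qquad \lambda=2\eta q,\qquad \sqrt\nu=a\eta q .
\]
Write $A(x,y)=(1-y^2)A_1$ and $A(y,x)=(1-x^2)A_2$. By inspection, $H$, $\tilde H$, $h(x)$, $h(y)$, $A_1$ and $J_1$ are
polynomials in $(x,q,\eta,a)$ that equal $1$ at $q=0$. By \eqref{ident},
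\[
A_1A_2=(1-\nu)^2h(x)h(y)H\tilde H+4a^2q^4(1+\eta x)^2(1-x^2)(1-\eta^2)J_1^2 .
\]
So $A_2$ is analytic for small $q$, and it also equals $1$ at $q=0$.

With $\tilde\kappa=\eps\tilde n$, formula \eqref{Uexact} becomes
\begin{multline}\label{Ufar}
U=-\frac{H^2(r\omega)^2}{(1+\eta x)^2\tilde H}\\
+\frac1{(1-\nu)^2h(x)h(y)}\Big[\frac{A_1\tilde m^2}{1-x^2}+\frac{A_2(r\tilde\kappa)^2}{1-\eta^2}
-4aq^2(1+\eta x)J_1\,\tilde m\,r\tilde\kappa\Big],
\end{multline}
where
\[
\tilde m=m+2\sqrt2\,aq^2(1-x^2)\,b_1\,r\omega,\qquad r\tilde\kappa=r\kappa+2\sqrt2\,q(1-\eta)\,b_2\,r\omega .
\]
The functions $b_1,b_2$ are read off from $\Omega$. They are analytic and equal $1+O(q)$, uniformly for $|x|\le1$ and
$\eta,a\in[0,1]$. The coefficients of $\omega^2$ and $\omega$ in \eqref{Ufar} give
\[
\frac w{r^2}=\frac{1+O(q)}{(1+\eta x)^2}+O(q^2),\qquad \frac{2w\Phi}r=O\big(q^2|m|+q\,r|\kappa|\big).
\]
In these two coefficients the denominators $1-x^2$ and $1-\eta$ cancel. This proves (ii), with $r_\flat$ large.

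A direct evaluation gives $A_1=(1-\nu)^2h(x)^2h(y)$ at $x=\pm1$. Hence
\begin{equation}\label{axis}
(1-x^2)U=m^2h(x)\qquad\text{at }x=\pm1 .
\end{equation}
For $r\ge r_\flat$ and $\eta\le1/2$, it follows that $W/r^2$ is a quadratic form in $(r\omega,m,r\kappa)$ with
coefficients analytic in $(x,q,\eta,a)$. At $\eta=0$ we have $h(x)=J_1=1$, $b_1=b_2=1/\tilde H$, and
\begin{gather*}
h(y)=q^2\Delta,\qquad H=q^2\Sigma,\qquad \tilde H=q^2(\Sigma-4r),\\
A_1=q^2(\Sigma-2r),\qquad A_2=q^4\big(\Delta\Sigma-2r(r^2+a^2)\big).
\end{gather*}
Substituting these values in \eqref{Ufar} gives $W=W^0$. Equivalently, they turn \eqref{metric} into the Kerr string
with time coordinate $\sqrt2\,t-R\psi$ and longitudinal coordinate $\sqrt2\,R\psi-t$. Since
$r\partial_r=\eta\partial_\eta-q\partial_q$, Taylor's formula in $\eta$ proves (i) for $r\ge r_\flat$.

\emph{Bounded $r$.} Consider $\Pi=(x-y)^2G(x)G(y)U$. By \eqref{Uexact}, $\tilde H^2\Pi$ is a polynomial in $x,y$ whose
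degree is bounded by an absolute constant. By Cramer's rule and the second fact above, $H\Pi$ is also a polynomial.
The polynomials $H$ and $\tilde H$ are coprime. Indeed,
\[
H-\tilde H=2\lambda(1-\nu)(x-y)(1-\nu xy),
\]
and neither factor divides $H$: we have $H(0,0)\ne0$, and $H$ does not vanish on the curve $\nu xy=1$
\cite[Section 3.1]{CCG}. So $\Pi$ is itself a polynomial of bounded degree.

In view of \eqref{axis}, $(1+\eps rx)^2h(x)W$ is therefore a polynomial of bounded degree in $x$, $r$ and $1/r$. The
same is true of $W^0$. By the first part, their difference is $O(\eps)(\omega^2+\kappa^2+m^2)$ on
$[-1,1]\times[r_\flat,2r_\flat]$. All norms on a finite-dimensional space are equivalent, so the same bound holds in
$C^1([-1,1]\times[1,r_\flat])$. This proves (i) for $r\le r_\flat$. \qed

\end{document}
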